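# Johnson's theorem for group algebras on $L^p$-spaces, $p\ne2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p<\infty$ and $p\neq2$. We prove that an arbitrary locally compact group $G$ is amenable if and only if its full, or its reduced, $L^p$-operator algebra is amenable, and if and only if $PM_p(G)$ is Connes-amenable. This answers a question of Gardella and Thiel. We also show that the map from the full to the reduced algebra can be injective and non-surjective, and we decide its injectivity and surjectivity for every connected Lie group. As a by-product, some non-exact groups are $p$-weakly amenable for all $p\ne2$.

## 1. Introduction

Let $G$ be a locally compact group, let $1<p<\infty$, and let $\lambda_p$ be the left regular representation on $L^p(G)$. We write $F^p_\lambda(G)$ and $PM_p(G)$ for the norm closure and the weak\* closure of $\lambda_p(L^1(G))$, and we put $CV_p(G)=\lambda_p(G)''$.

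Let $\mathcal E$ be one of four classes: the $L^p$-spaces, their subspaces, their quotients, or the quotients of their subspaces. Let $F_{\mathcal E}(G)$ be the completion of $L^1(G)$ for the norm $\sup_\pi\|\pi(f)\|$, where $\pi$ runs over the strongly continuous isometric representations of $G$ on spaces in $\mathcal E$. There is a canonical contraction with dense range
$$\kappa_{\mathcal E}\colon F_{\mathcal E}(G)\to F^p_\lambda(G).$$
For the class of $L^p$-spaces we write $F^p(G)$ and $\kappa$.

A dual Banach algebra is *Connes-amenable* if every weak\*-continuous derivation into a normal dual bimodule is inner. A dual bimodule is *normal* if both module actions are weak\*-continuous in the algebra variable.

### Known results

Johnson [Jo] proved that $G$ is amenable if and only if $L^1(G)$ is an amenable Banach algebra. Gardella and Thiel [GT, Theorems 3.7 and 3.11] proved that $G$ is amenable if and only if $\kappa_{\mathcal E}$ is an isomorphism. They showed that $F_{\mathcal E}(G)$ is then amenable, and that the converse holds **for discrete groups**.

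Runde [Ru] proved that Connes-amenability of $PM_p(G)$ implies amenability of $G$ **when $G$ is inner amenable**, meaning that $L^\infty(G)$ has a conjugation-invariant mean. This covers discrete groups, but no nonamenable connected group. For discrete groups there are also characterizations by approximate amenability [CGZ] and by $p$-nuclearity [Wa].

These results all include $p=2$, where a hypothesis on $G$ is necessary: $C^*(G)$ is amenable for every connected Lie group, by theorems of Connes and Haagerup. Gardella and Thiel posed three problems [GT, Question 3.12, Question 3.8, Problem 3.9].

1. For $p\ne2$, does amenability of $F^p(G)$ characterize amenability of every locally compact group? They left even $SL_2(\mathbb R)$ open.
2. Is $\kappa$ always surjective?
3. For $p\neq 2$, for which groups is $\kappa$ injective?

### New results

Throughout, $1<p<\infty$ and $p\ne2$. The main theorem answers the first question, with no hypothesis on the group.

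**Theorem A.** *For every locally compact group $G$, the following are equivalent.*

(a) *$G$ is amenable.*

(b) *$F_{\mathcal E}(G)$ is amenable for one, equivalently all, of the four classes.*

(c) *$F^p_\lambda(G)$ is amenable.*

(d) *$PM_p(G)$ is Connes-amenable.*

(e) *$CV_p(G)$ is Connes-amenable.*

Thus $2$ is the only exponent in $[1,\infty)$ at which Johnson's theorem fails.

The next theorem answers the second question negatively. It also shows that "isomorphism" cannot be weakened to "injective" in the Gardella–Thiel theorem, in contrast with $p=2$. A *cnd function* means a continuous conditionally negative definite function $\psi\geq0$ with $\psi(e)=0$.

**Theorem B.** *Let $N$ be a closed amenable normal subgroup of $G$. Suppose that $G/N$ has a cnd function $\psi$ such that either*

(i) *$e^{-t\psi}$ is integrable for some $t>0$, or*

(ii) *$\psi$ is proper and integer-valued.*

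*Then all four maps $\kappa_{\mathcal E}$ are injective. If $G$ is also nonamenable, none of them is surjective.*

Examples include free groups of finite rank, $SL_2(\mathbb R)$ and $\mathbb Z^2\rtimes SL_2(\mathbb Z)$. We do not settle the third problem for all groups, but we do for connected Lie groups.

**Theorem C.** *Let $G$ be a connected Lie group.*

1. *$\kappa$ is injective if and only if every noncompact simple Levi factor of its Lie algebra is of the form $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$.*
2. *$\kappa$ is surjective if and only if $G$ is amenable.*

The equality $CV_p=PM_p$ is known for groups with the approximation property (AP) [DS], and more generally with the $p$-AP [Ve]. The AP implies the $p$-AP, and so does $p$-weak amenability; see [ALR] and, for recent work, [Ch]. Groups acting metrically properly on *finite-dimensional* CAT(0) cube complexes are weakly amenable [GH]. For $p\neq2$ we remove the restriction on dimension.

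**Corollary D.** *Let a discrete group $\Gamma$ act metrically properly on a CAT(0) cube complex of any dimension. Then $\Gamma$ is $p$-weakly amenable with constant $1$, and $CV_p(\Gamma)=PM_p(\Gamma)$. Hence there is a finitely generated group that has the $p$-AP for every $p\ne2$, but is not exact and does not have the AP.*

### Sources of the ideas

To prove Theorem A, we split an invariant kernel non-invariantly into a part with small rows and a part with small columns, and then make the splitting equivariant. This strategy comes from work on Littlewood functions and Dixmier's problem [BF, GGMT]; see also the recent solution of that problem for discrete groups [OA]. Here we use operators from $L^p(L^2)$ to $L^p(L^p)$. For $p<2$, the diagonal of an operator $\ell^2\to\ell^p$ lies in $\ell^r$ for a finite $r$. This fact replaces the trace, and with it inner amenability.

Theorem B uses nonsingular Gaussian actions [AIM], Pisier's way of extracting spectral projections from a holomorphic semigroup [Pi], and analytic continuation as in [GH].

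**Conventions.** Integrals are against left Haar measure $|\cdot|$, and $\Delta$ is the modular function. Duality pairings are bilinear, $p'$ is the conjugate exponent, and $u_x(y)=u(x^{-1}y)$.

## 2. Proof of Theorem A

Amenability passes along bounded homomorphisms with dense range. A dual Banach algebra with a weak\*-dense amenable subalgebra is Connes-amenable [Ru]. Johnson's theorem therefore gives (a)⇒(b)⇒(c)⇒(d). If $G$ is amenable, then $CV_p(G)=PM_p(G)$ by [He2, Theorem 5], so (a)⇒(e).

It remains to show that $G$ is amenable if $M=PM_p(G)$ or $M=CV_p(G)$ is Connes-amenable. Taking adjoints identifies $M$, weak\*-homeomorphically, with the opposite of the corresponding algebra for $p'$. So we assume from now on that $M$ is Connes-amenable and $1<p<2$. Define $r\in(2,\infty)$ by
$$\frac1r=\frac1p-\frac12 .$$

Fix a nonzero $v\ge0$ in $C_c(G)$ and put
$$R\xi(x)=\int v(s)\xi(xs)\,ds .$$
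This operator commutes with left translations. It is bounded $L^p\to L^p$ by Minkowski's inequality and $L^p\to L^\infty$ by Hölder's inequality, hence also $L^p\to L^2$.

The function $u=Rv$ is nonzero, nonnegative and in $C_c(G)$. Rescale $v$ so that $\|u\|_2=1$. Fix an open, symmetric, relatively compact neighbourhood $V$ of $e$ containing the support of $u$.

### 2.1. Averaging

For $q\in\{p,2\}$, let $X_q=L^p(G;L^q(G))$. This reflexive space is the completion of $C_c(G\times G)$ for the norm
$$\|\xi\|=\Big(\int\Big(\int|\xi(x,y)|^q\,dy\Big)^{p/q}dx\Big)^{1/p}.$$
The group acts isometrically by $\Lambda(g)\xi(x,y)=\xi(g^{-1}x,g^{-1}y)$. The words *invariant* and *equivariant* will refer to this action.

**Lemma 2.1.** *There are weak\*-continuous contractive homomorphisms $\pi_q\colon M\to\mathcal B(X_q)$ with $\pi_q(\lambda_p(g))=\Lambda(g)$. A bounded operator between two of the spaces $X_q$ is equivariant if and only if it intertwines these homomorphisms.*

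*Proof.* The formula $W\xi(x,s)=\xi(x,xs)$ defines a surjective isometry of $X_q$, and $W\Lambda(g)W^{-1}=\lambda_p(g)\otimes1$. For $m\in\mathcal B(L^p(G))$, the operator $m\otimes1$ has norm $\|m\|$ on $X_q$. This is Fubini's theorem for $q=p$ and the Marcinkiewicz–Zygmund theorem for $q=2$. Put $\pi_q(m)=W^{-1}(m\otimes1)W$.

The functional $m\mapsto\langle(m\otimes1)\xi,\eta\rangle$ is weak\*-continuous when $\xi$ and $\eta$ are elementary tensors. The predual of $M$ is norm closed in $M^*$, so the same holds for all $\xi,\eta$, and for absolutely convergent sums of such functionals. Hence $\pi_q$ is weak\*-continuous.

Let $S$ be equivariant. Each slice $\xi\mapsto(1\otimes\beta)WSW^{-1}(\xi\otimes\alpha)$ is an operator on $L^p(G)$ commuting with $\lambda_p(G)$. It therefore commutes with $M\subseteq\lambda_p(G)''$, so $S$ intertwines the actions of $M$. The converse holds because $\lambda_p(G)\subseteq M$. ∎

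The flip $\Sigma\xi(x,y)=\xi(y,x)$ is an equivariant isometry of $X_p$. The operator
$$J=(1\otimes R)(R\otimes1)\colon X_p\to X_p\to X_2$$
is bounded and equivariant. It preserves $C_c(G\times G)$ and commutes with the flip there. Moreover, $J(v_x\otimes v_y)=u_x\otimes u_y$. Define
$$\Phi\colon\mathcal B(X_2,X_p)\to\mathcal B(X_p),\qquad \Phi(T)=TJ+\Sigma TJ\Sigma .$$

**Lemma 2.2.** *There is a constant $C_1$ with the following property. Whenever $\Phi(T)$ is equivariant, there is an equivariant $S\colon X_2\to X_p$ with $\Phi(S)=\Phi(T)$ and $\|S\|\le C_1\|T\|$.*

*Proof.* By Lemma 2.1, $Y=\mathcal B(X_2,X_p)$ is a normal dual $M$-bimodule and $\Phi$ is a weak\*-continuous bimodule map. Thus $Z=\ker\Phi$ is a weak\*-closed sub-bimodule, and so is itself a normal dual bimodule.

Let $Y_0\subseteq Y$ consist of the equivariant operators, and let $Y_1$ consist of those $T$ for which $\Phi(T)$ is equivariant. Both spaces are norm closed, and $Y_0+Z\subseteq Y_1$.

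For $T\in Y_1$, the weak\*-continuous derivation $m\mapsto m\cdot T-T\cdot m$ takes values in $Z$, by Lemma 2.1. By Connes-amenability it is implemented by some $T_0\in Z$, and then $T-T_0\in Y_0$. So the addition map $Y_0\oplus Z\to Y_1$ is onto. The open mapping theorem gives $C_1$. ∎

### 2.2. Diagonals

**Lemma 2.3.** *Let $A\colon L^2(G)\to L^p(G)$ be bounded, and put $\tau(y)=\langle Au_y,u_y\rangle$. Then*
$$\|\tau\|_r\le |V^2|^{1/r}\,\|u\|_{p'}\,\|A\|.$$

*Proof.* Suppose that $y_1V,\dots,y_nV$ are disjoint. For scalars $\alpha_i,\beta_i$ and independent random signs $\epsilon_i$,
$$\Big|\sum_i\alpha_i\beta_i\tau(y_i)\Big|
=\Big|\mathbb E\Big\langle A\sum_i\epsilon_i\alpha_iu_{y_i},\sum_j\epsilon_j\beta_ju_{y_j}\Big\rangle\Big|
\le\|A\|\,\|u\|_{p'}\|\alpha\|_2\|\beta\|_{p'}.$$
Since $1/2+1/p'=1/r'$, duality gives
$$\Big(\sum_i|\tau(y_i)|^r\Big)^{1/r}\le\|u\|_{p'}\|A\|.\tag{1}$$

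Let $L\subseteq G$ be compact. As long as the compact set $L_i=L\setminus\bigcup_{j<i}y_jV^2$ is nonempty, choose $y_i\in L_i$ maximizing the continuous function $|\tau|$ on $L_i$. The sets $y_iV$ are disjoint and lie in $LV$, so the process stops. The sets $L_i\cap y_iV^2$ cover $L$. Therefore
$$\int_L|\tau|^r\le|V^2|\sum_i|\tau(y_i)|^r .$$
Apply (1) and take the supremum over $L$. ∎

### 2.3. Kernels on a nonamenable group

Put $D=\sup_{V^2}\Delta$ and $E=\{s\in G: D^{-1}\le\Delta(s)\le D\}$.

**Lemma 2.4.** *Suppose that $G$ is not amenable, and let $\varepsilon>0$. There exist a continuous symmetric invariant kernel $k\ge0$ on $G\times G$, a continuous function $h>0$ on $G$, and an integrable function $k_0\geq 0$ on $G$ such that:*

1. *$\int k(x,y)h(y)\,dy\le\varepsilon h(x)$ for all $x\in G$;*
2. *$k(b,sc)\ge k_0(s)$ for all $s\in G$ and $b,c\in V$;*
3. *$k_0$ vanishes off $E$, and $\int k_0=|V|^2$.*

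*Proof.* Let $N=\ker\Delta$. The formula $\rho(g)\xi(x)=\xi(xg)$ defines a unitary representation of $N$ on $L^2(G)$, equivalent to $\lambda_2|_N$.

We claim that $\|\rho(\mu)\|<1$ for the uniform probability measure $\mu$ on some finite symmetric subset of $N$ containing $e$. Otherwise, $\lambda_2$ has almost invariant unit vectors for every finite subset of $N$. Their squared moduli cluster at a left $N$-invariant mean on $L^\infty(G)$. The abelian group $G/N$ acts on the compact convex set of such means. The Markov–Kakutani theorem gives a $G$-invariant mean, a contradiction.

Choose $\phi\ge0$ in $C_c(G)$ with $\phi=1$ on $V^2$. For $n\geq1$ put $\nu=\mu^{*n}$ and
$$k(x,y)=\sum_g\nu(g)\int\phi(z^{-1}x)\,\phi(g^{-1}z^{-1}y)\,dz,$$
$$k_0(s)=\sum_g\nu(g)\int1_V(z^{-1})\,1_V(g^{-1}z^{-1}s)\,dz .$$
The kernel $k$ is continuous and invariant, with $k(e,\cdot)\in C_c(G)$ and $k(e,e)>0$. It is symmetric because $\nu$ is symmetric and $z\mapsto zg$ preserves Haar measure for $g\in N$. Property 2 follows from the choice of $\phi$. Property 3 follows from Fubini's theorem and the inclusion $VNV\subseteq E$.

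The operator $P\xi(z)=\int\phi(z^{-1}x)\xi(x)\,dx$ is bounded on $L^2(G)$. The integral operator with kernel $k$ is
$$K=P^*\rho(\mu)^nP.$$
Fix $n$ so large that $\|K\|<\varepsilon$.

Let $f_0=k(\cdot,e)$ and $h_0=\sum_{j\ge0}\varepsilon^{-j}K^jf_0$. The terms are continuous and nonnegative. The series converges uniformly, because $\|K\xi\|_\infty\le\|k(e,\cdot)\|_2\|\xi\|_2$. By monotone convergence, $Kh_0\le\varepsilon h_0$ at every point.

The set $U=\{s:k(e,s)>0\}$ is an open symmetric neighbourhood of $e$, and $K^jf_0$ is positive exactly on $U^{j+1}$. So $h_0$ is positive exactly on the open subgroup $H$ generated by $U$. Choose representatives $t$ for the left cosets of $H$, and set $h(tx)=h_0(x)$ for $x\in H$. Since $k$ is invariant and $k(x,y)=0$ unless $xH=yH$, property 1 follows. ∎

### 2.4. Conclusion

Suppose that $G$ is not amenable. Given $\varepsilon>0$, take $k,h,k_0$ from Lemma 2.4 and put
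$$a(x,y)=k(x,y)^{1/r}\,\frac{h(y)}{h(x)+h(y)} .$$
Then $a(x,y)+a(y,x)=k(x,y)^{1/r}$, and for every $x$,
$$\int a(x,y)^r\,dy\le\int k(x,y)\frac{h(y)}{h(x)}\,dy\le\varepsilon .$$
By Hölder's inequality in $y$, multiplication by $a$ defines an operator $T\colon X_2\to X_p$ with $\|T\|\le\varepsilon^{1/r}$. For $\xi\in C_c(G\times G)$,
$$\Phi(T)\xi=k^{1/r}\cdot J\xi .\tag{2}$$
Hence $\Phi(T)$ is equivariant. Lemma 2.2 gives an equivariant $S$ with $\Phi(S)=\Phi(T)$ and $\|S\|\le C_1\varepsilon^{1/r}$.

By equivariance, there is a function $\tau$ on $G$ with
$$\langle S(u_x\otimes u_y),u_x\otimes u_y\rangle=\tau(x^{-1}y).$$
Define $A\colon L^2(G)\to L^p(G)$ by $\langle A\xi,\eta\rangle=\langle S(u\otimes\xi),u\otimes\eta\rangle$. Then $\|A\|\le\|u\|_p\|u\|_{p'}\|S\|$ and $\tau(y)=\langle Au_y,u_y\rangle$. Lemma 2.3 yields
$$\|\tau\|_r\le C_2\,\varepsilon^{1/r},\tag{3}$$
with $C_2$ independent of $\varepsilon$.

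Now apply $\Phi(S)=\Phi(T)$ to $v\otimes v_s$ and pair with $u\otimes u_s$. By (2), property 2 of Lemma 2.4, and $\|u\|_2=1$,
$$\tau(s)+\tau(s^{-1})=\iint k(b,sc)^{1/r}u(b)^2u(c)^2\,db\,dc\ \ge\ k_0(s)^{1/r}.\tag{4}$$
Since $E$ is symmetric,
$$\int_E|\tau(s^{-1})|^r\,ds=\int_E|\tau(s)|^r\Delta(s)^{-1}\,ds\le D\|\tau\|_r^r .$$
Taking $L^r(E)$-norms in (4) and using (3), we obtain
$$|V|^{2/r}\le(1+D^{1/r})\,C_2\,\varepsilon^{1/r}.$$
This is false for small $\varepsilon$. Theorem A is proved. ∎

## 3. Proof of Theorem B

We again allow any $p\in(1,\infty)\setminus\{2\}$. Regard $B_{\mathcal E}=F_{\mathcal E}(G)^*$ as a linear subspace of $L^\infty(G)$, equipped with the dual norm, and put $I_{\mathcal E}=\ker\kappa_{\mathcal E}$. For the class of $L^p$-spaces write $B$ and $I$. The trivial representation shows that $1\in B$.

By [GT, Theorem 2.30], the identity of $L^1(G)$ extends to a contraction $F^p(G)\to C^*(G)$, and hence to a contraction $F^p(G)\to C_r^*(G)$.

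**Lemma 3.1.**

1. *$I$ is the kernel of $F^p(G)\to C^*_r(G)$.*
2. *Every $w\in B_{\mathcal E}\cap L^{p'}(G)$ annihilates $I_{\mathcal E}$.*
3. *If $1$ annihilates $I$, then $I_{\mathcal E}=0$ for all four classes.*

*Proof.* (1) Each of the two kernels is the joint annihilator of the functions
$$w_{\alpha,\beta}(s)=\int\alpha(s^{-1}t)\beta(t)\,dt,\qquad \alpha,\beta\in C_c(G).$$

(2) For $\alpha\in C_c(G)$, the identity $\langle x\alpha,w\rangle=\langle\kappa_{\mathcal E}(x)\alpha,w\rangle_{L^p,L^{p'}}$ holds for $x\in L^1(G)$. By continuity it holds for all $x\in F_{\mathcal E}(G)$. Take $x\in I_{\mathcal E}$ and let $\alpha$ run through a bounded approximate identity.

(3) Let $c(s)=\langle\pi(s)\xi,\eta\rangle$ be a coefficient of an isometric representation on $X\in\mathcal E$. Let $\sigma$ be an isometric representation on $L^p(\Omega)$. The space $L^p(\Omega;X)$ belongs to $\mathcal E$. Each $\sigma(s)\otimes1$ is contractive on it: this is Fubini's theorem when $X$ is an $L^p$-space, and it passes to subspaces and quotients. So $\sigma\otimes\pi$ is an isometric representation.

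For $f\in L^1(G)$, the operator $\sigma(cf)$ is a slice of $(\sigma\otimes\pi)(f)$. Thus $f\mapsto cf$ extends to a bounded map $m_c\colon F_{\mathcal E}(G)\to F^p(G)$.

Let $x\in I_{\mathcal E}$. The function $cw_{\alpha,\beta}=m_c^*w_{\alpha,\beta}$ lies in $B_{\mathcal E}\cap C_c(G)$, so it annihilates $x$ by (2). Hence $m_cx\in I$, and
$$\langle\pi(x)\xi,\eta\rangle=\langle m_cx,1\rangle=0 .$$
Since $\pi,\xi,\eta$ were arbitrary, $x=0$. ∎

Put $\theta=\arcsin|1-2/p|$ and $\mathcal S=\{\zeta\ne0:|\arg\zeta|<\theta\}$. This open sector is nonempty because $p\ne2$.

**Lemma 3.2.** *For every cnd function $\psi$ on $G$, the map $\zeta\mapsto e^{-\zeta\psi}$ is holomorphic from $\mathcal S$ into the closed unit ball of $B$.*

*Proof.* For $z=1/p+iy$ we have
$$z(1-z)=\frac1{pp'}+y^2+iy\Big(1-\frac2p\Big).$$
As $y$ ranges over $\mathbb R$, the argument of this number ranges over $[-\theta,\theta]$. So a given $\zeta\in\mathcal S$ can be written as $tz(1-z)$, with $t>0$ and $\operatorname{Re}z=1/p$.

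Write $2t\psi(g)=\|b_g\|^2$, where $b_{gg'}=b_g+O_gb_{g'}$ is a continuous cocycle for an orthogonal representation $O$ on a real Hilbert space [BHV, §2.10]. Let $\xi\mapsto\widehat\xi$ be the isonormal Gaussian process on that Hilbert space, defined on a probability space $\Omega$ whose $\sigma$-algebra it generates. Put $\ell_g=\widehat{b_g}-\|b_g\|^2/2$.

By the Cameron–Martin formula, there are nonsingular automorphisms $\alpha_g$ of the algebra of random variables such that
$$\alpha_g(\widehat\xi)=\widehat{O_g\xi}-\langle b_g,O_g\xi\rangle,\qquad \mathbb E\big[e^{\ell_g}\alpha_g(F)\big]=\mathbb E[F]\quad(F\geq0).$$
The cocycle identity gives $\alpha_{gg'}=\alpha_g\alpha_{g'}$ and $\ell_{gg'}=\ell_g+\alpha_g(\ell_{g'})$. Since $|e^{z\ell_g}|^p=e^{\ell_g}$, the formula
$$\sigma(g)F=e^{z\ell_g}\alpha_g(F)$$
defines an isometric representation on $L^p(\Omega)$. The explicit formulas show that it is strongly continuous on the functions $e^{i\widehat\xi}$, whose span is dense. Finally,
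$$\langle\sigma(g)1,1\rangle=e^{(z^2-z)\|b_g\|^2/2}=e^{-\zeta\psi(g)} .$$
Hence $\|e^{-\zeta\psi}\|_B\le1$.

For $f\in C_c(G)$, the function $\zeta\mapsto\langle f,e^{-\zeta\psi}\rangle$ is entire. By the uniform bound, $\zeta\mapsto e^{-\zeta\psi}$ is weak\*-holomorphic on $\mathcal S$, and therefore holomorphic in norm. ∎

Let $B_c\subseteq B_0$ be the norm closures in $B$ of $B\cap C_c(G)$ and of $B\cap L^{p'}(G)$, respectively.

**Proposition 3.3.** *Let $\psi$ be a cnd function on $G$. If $\psi$ satisfies condition (i) of Theorem B, then $e^{-t\psi}\in B_0$ for all $t>0$. If it satisfies (ii), then $e^{-t\psi}\in B_c$ for all $t>0$.*

*Proof.* Compose the map of Lemma 3.2 with the quotient map onto $B/B_0$ or $B/B_c$. By the identity theorem, it suffices to prove each assertion for all large real $t$. In case (i) this is immediate.

In case (ii), fix $L>\pi/\tan\theta$, so that $L+iy\in\mathcal S$ for $|y|\le\pi$. Since $\psi$ is integer-valued, for $f\in C_c(G)$ and integers $n\geq0$ we have
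$$\int_{\{\psi=n\}}f=\frac1{2\pi}\int_{-\pi}^{\pi}e^{n(L+iy)}\langle f,e^{-(L+iy)\psi}\rangle\,dy .$$
Hence $\|1_{\{\psi=n\}}\|_B\le e^{nL}$. The sets $\{\psi=n\}$ are compact and open. For $t>L$, the series $e^{-t\psi}=\sum_ne^{-tn}1_{\{\psi=n\}}$ converges in $B$, so its sum lies in $B_c$. ∎

*Proof of Theorem B.* Suppose first that $N$ is trivial. By Proposition 3.3 and Lemma 3.1(2), each $e^{-t\psi}$ annihilates $I$. As $t\downarrow0$, these functions stay bounded in $B$ and tend to $1$ uniformly on compact sets, hence weak\*. So $1$ annihilates $I$, and Lemma 3.1(3) applies.

For general $N$, integration over $N$ extends to a contraction $q\colon F^p(G)\to F^p(G/N)$. Since $N$ is amenable, it also extends to a contraction $C_r^*(G)\to C^*_r(G/N)$. By Lemma 3.1(1), $q$ maps $I$ into the corresponding kernel for $G/N$, which is zero. Thus $\langle x,1\rangle=\langle qx,1\rangle=0$ for $x\in I$, and Lemma 3.1(3) applies again.

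If some $\kappa_{\mathcal E}$ is also surjective, it is an isomorphism. Then $G$ is amenable by [GT, Theorem 3.7]. ∎

## 4. Proof of Theorem C

Divide $G$ by its solvable radical, then by the centre of the quotient, then by the compact simple factors. This gives a closed amenable normal subgroup $N$ with
$$\bar G=G/N=S_1\times\dots\times S_d .$$
The $S_i$ are centre-free simple Lie groups whose Lie algebras are the noncompact simple Levi factors. The group $G$ is amenable exactly when $d=0$.

### Injectivity

Suppose that every $S_i$ has Lie algebra $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$. The distance on real or complex hyperbolic space is conditionally negative definite, by the Faraut–Harzallah theorem [BHV, §2.11]. Thus, for base points $o_i$, the function $\psi(g)=\sum_i\operatorname{dist}(o_i,g_io_i)$ is cnd on $\bar G$. Volumes of balls grow at most exponentially, so $e^{-t\psi}$ is integrable for large $t$. By Theorem B, $\kappa$ is injective.

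Otherwise, the universal cover of some $S_i$ has property (T) [BHV, §3.5]. By Levi's theorem, its homomorphism onto $S_i\subseteq\bar G$ lifts to $G$. The closure $H$ of the image is a noncompact closed subgroup of $G$ with property (T).

By Druţu and Nowak [DN, Theorem 1.2], $F^p(H)$ contains a Kazhdan projection. That is, there is a sequence $f_n\in C_c(H)$, Cauchy in $F^p(H)$, which converges in every isometric $L^p$-representation to a projection onto the invariant vectors.

View $f_n$ as a measure on $G$, and choose $f\in L^1(G)$ with $\int f=1$. Restricting representations to $H$ gives
$$\|(f_n-f_m)*f\|_{F^p(G)}\le\|f_n-f_m\|_{F^p(H)}\|f\|_1 .$$
So $f_n*f$ converges to some $x\in F^p(G)$, and $\langle x,1\rangle=1$. The coefficients of $\lambda_p$ vanish at infinity, so $L^p(G)$ has no nonzero $H$-invariant vector. Hence $\kappa(x)=0$, and $\kappa$ is not injective.

### Surjectivity

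If $G$ is amenable, $\kappa$ is surjective by [GT, Theorem 3.7]. Conversely, suppose that $\kappa$ is surjective and $d\geq1$. By Lemma 3.1(1) and the open mapping theorem, there is $C$ with
$$\|\lambda_2(f)\|\le C\|\lambda_p(f)\|\qquad(f\in L^1(G)).\tag{5}$$
The failure of (5) for semisimple groups goes back to Lohoué [Lo]; we give a direct argument. Taking adjoints, we may assume that (5) holds with $p>2$.

First we pass to $\bar G$. Let $f\ge0$, and let $qf\in L^1(\bar G)$ be its integral over $N$. Amenability of $N$ gives $\|\lambda_2^{\bar G}(qf)\|\le\|\lambda_2^G(f)\|$. For $\xi\in C_c(G)$ put
$$\xi^\flat(xN)=\Big(\int_N|\xi(xn)|^p\,dn\Big)^{1/p}.$$
Weil's formula gives $\|\xi^\flat\|_p=\|\xi\|_p$, and Minkowski's inequality gives $(f*\xi)^\flat\le qf*\xi^\flat$. Hence $\|\lambda_p^G(f)\|\le\|\lambda_p^{\bar G}(qf)\|$. So (5) holds for nonnegative functions on $\bar G$. Convolving with an approximate identity extends it to finite positive measures on $\bar G$.

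Let $m$ be the Haar probability measure of a maximal compact subgroup $K$ of $\bar G$. It is classical that
$$\|\lambda_2(m*\delta_g*m)\|=\Xi(g),$$
where $\Xi$ is Harish-Chandra's function (see [He1]), and that $\Xi$ vanishes at infinity. By Riesz–Thorin interpolation, $\|\lambda_p(m*\delta_g*m)\|\le\Xi(g)^{2/p}$.

Given $n$ and $\eta>0$, choose $g_1,\dots,g_n\in\bar G$ with $\Xi(g_i^{-1}g_j)^{2/p}\le\eta$ for $i\ne j$. Put $\mu=\sum_i\delta_{g_i}*m$. Testing on a nonnegative left $K$-invariant unit vector gives $\|\lambda_2(\mu)\|\ge\sqrt n$.

To bound $\|\lambda_p(\mu)\|$, it suffices to consider nonnegative left $K$-invariant unit vectors $\xi\in L^p(\bar G)$. Put $\xi_i=\lambda_p(g_i)\xi$. At each point, separate the largest summand and apply the mean value theorem to obtain
$$\Big(\sum_i\xi_i\Big)^p\le\sum_i\xi_i^p+pn^{p-1}\sum_{i\ne j}\xi_i^{p-1}\xi_j .$$
For $i\neq j$,
$$\int\xi_i^{p-1}\xi_j=\big\langle\lambda_p(m*\delta_{g_i^{-1}g_j}*m)\xi,\xi^{p-1}\big\rangle\le\eta .$$
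Thus $\|\lambda_p(\mu)\|^p\le n+pn^{p+1}\eta$. Letting $\eta\to0$ in (5) gives $n^{1/2}\le Cn^{1/p}$ for every $n$. This is impossible, since $p>2$. ∎

## 5. Proof of Corollary D

Fix a vertex $o$, and let $\psi(g)$ be the number of hyperplanes separating $o$ from $go$. This is a proper integer-valued cnd function [NR]. By Lemma 3.2 and Proposition 3.3, there are finitely supported functions $w_n$ on $\Gamma$ with $\|w_n\|_B\le1$ and $w_n\to1$ pointwise.

We claim that if $\|w\|_B\le1$, then Schur multiplication by $[w(st^{-1})]_{s,t\in\Gamma}$ is contractive on $\mathcal B(\ell^p(\Gamma;\ell^p_k))$ for every $k$.

Suppose first that $w=\langle\sigma(\cdot)\xi,\eta\rangle$, where $\sigma$ is an isometric representation on $L^p(\Omega)$ and $\|\xi\|,\|\eta\|\le1$. The Schur product with $T$ is then $U_2(T\otimes1)U_1$, for the contractions
$$U_1(\delta_t\otimes a)=\delta_t\otimes a\otimes\sigma(t^{-1})\xi,\qquad U_2(\delta_s\otimes a\otimes F)=\langle\sigma(s)F,\eta\rangle\,\delta_s\otimes a .$$
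Such coefficients norm $F^p(\Gamma)$, and they form an absolutely convex set because we can take $\ell^p$-sums of representations. By the bipolar theorem they are weak\*-dense in the unit ball of $B$. Contractivity of Schur multipliers is preserved under pointwise limits, so the claim follows.

The maps $\lambda_p(g)\mapsto w_n(g)\lambda_p(g)$ are therefore finite-rank $p$-complete contractions of $F^p_\lambda(\Gamma)$, and they converge pointwise to the identity. By [ALR, Theorem 5.4], $\Gamma$ is $p$-weakly amenable with constant $1$.

Every $T\in CV_p(\Gamma)$ commutes with right translations, so its matrix has the form $[f(st^{-1})]$. The operators $\lambda_p(w_nf)$ have norm at most $\|T\|$ and converge to $T$ entrywise, hence weak\*. Thus $T\in PM_p(\Gamma)$.

Finally, Osajda [Os] constructed finitely generated non-exact groups acting metrically properly on CAT(0) cube complexes. They have the $p$-AP for all $p\neq2$ by the above. They fail the AP, because the AP implies exactness [HK]. ∎
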